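\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Yi}{Y^{\rm in}}
\newcommand{\Yu}{Y^{\rm up}}

\begin{document}

\title{Late-time evolution of electromagnetic and Dirac perturbations
around a black hole in Ho\v{r}ava gravity, to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The complete late-time expansion of every electromagnetic and massless
Dirac multipole around the Kehagias-Sfetsos black hole is established
for the whole range $0\le\alpha\le M^2$ of the Ho\v{r}ava-Lifshitz
parameter. Up to an exponentially small error, the field is the Laplace
integral of a convergent series, whose form follows from the monodromy
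of the radial equation. The leading tails are $t^{-2\ell-3}$ and
$t^{-2k-2}$, with explicit amplitudes. The Dirac rate is one power faster
than the rate reported from numerical integration, and we explain the
difference. The tail does distinguish this black hole from the
Schwarzschild one: at any radius $r>2M$, the late-time ratio of two field
components is independent of generic initial data and strictly monotonic
in $\alpha$. At $\alpha=M^2$ the exponents change as well. One component
of the lowest Dirac mode then decays as $t^{-1-2\sqrt3}$, and every Dirac
mode decays as $v^{-1-\sqrt3k}$ along the horizon.
\end{abstract}

\maketitle

\section{Introduction}

Ho\v{r}ava's proposal for a renormalizable theory of gravity gives up
Lorentz invariance at short distances and aims to recover general
relativity at long ones \cite{horava}. Kehagias and Sfetsos (KS) found an
asymptotically flat black hole in a deformed version of this
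Ho\v{r}ava-Lifshitz (HL) theory \cite{ks}. Besides its mass $M$ it has
one parameter $\alpha$. It is the Schwarzschild black hole at $\alpha=0$
and is extremal at $\alpha=M^2$. The same metric occurs in
four-dimensional Einstein-Gauss-Bonnet gravity \cite{glavan}.

After a prompt response and a period of quasinormal ringing, a
perturbation of a black hole ends in Price's tail $t^{-2\ell-3}$
\cite{price}. The tail comes from a branch cut of the Green function
\cite{leaver,ching}, and its exponent is the same for a large class of
potentials \cite{rosato}. For scalar multipoles the leading term was
established rigorously by Hintz \cite{hintz}, whose argument covers
spherically symmetric metrics under spectral assumptions, and by
Angelopoulos, Aretakis and Gajic \cite{aag}. Ma and Zhang proved the sharp
law on Schwarzschild spacetime for the Maxwell field \cite{mz1} and for the
lowest Dirac mode \cite{mz2}. They stated the rate of the higher Dirac
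modes at finite radius as an expectation. High-order corrections have been
calculated for Schwarzschild and Kerr black holes \cite{co,ckno} with the
series of Ref.~\cite{mst}, which are special to those backgrounds.
Sussman \cite{sussman} has given complete low-energy asymptotics for
Schr\"odinger operators and pointed out that they lead to full expansions
of scalar waves. Degenerate horizons are known to produce further tails,
often with noninteger exponents \cite{gz,gajic}.

For electromagnetic and Dirac fields around the KS black hole the closest
work is that of Varghese and Kuriakose \cite{vk}. They integrated the
second-order radial equations numerically, for the three lowest
multipoles, and found tails close to $t^{-2\ell-3}$ and $t^{-2k-1}$. They
concluded that the late-time decay does not depend on $\alpha$. Churilova
reported the same Dirac law in the Gauss-Bonnet setting \cite{churilova}.

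Here we solve this problem analytically, to all orders, for all multipoles
and for all $0\le\alpha\le M^2$. The electromagnetic exponent of
Ref.~\cite{vk} is confirmed. The Dirac exponent for localized spinor data
is $2k+2$; at $\alpha=0$ this proves the rate expected in Ref.~\cite{mz2}
for data supported outside the horizon. The leading tail turns out to
determine $\alpha$, and the extremal black hole has irrational exponents.
The main tool is an exact low-frequency formula for the outgoing solution,
which needs no explicit solution of the radial equation. Monodromy was
applied to black hole scattering in Ref.~\cite{castro}, and removing a
monodromy by means of its logarithm is a classical device for Fuchsian
equations. We use that device in the frequency variable.

In Sec.~\ref{sec2} we set up the equations and determine the Green
function near zero frequency. In Sec.~\ref{sec3} we obtain the
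electromagnetic and Dirac tails and study their dependence on $\alpha$.
Section~\ref{sec4} is a summary.

\section{Perturbation equations around KS black hole}
\label{sec2}

The KS metric is $ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2$, with
\begin{equation}
f=\frac{2(r^2-2Mr+\alpha)}{r^2+2\alpha+\sqrt{r^4+8\alpha Mr}},
\qquad r_+=M+\sqrt{M^2-\alpha}. \label{f}
\end{equation}
Near infinity $f$ is holomorphic in $1/r$ and $f=1-2M/r+O(r^{-4})$. Its
zero at the horizon $r_+$ is simple if $\alpha<M^2$. If $\alpha=M^2$, then
$f=(r-M)^2/(3M^2)+O((r-M)^3)$.

Let $x\in\mathbb R$ be the tortoise coordinate, $dx=dr/f$. As in
Ref.~\cite{vk}, the fields are minimally coupled test fields. An
electromagnetic multipole obeys
\begin{equation}
(\partial_t^2-\partial_x^2+V)\Psi=0,\qquad
V=\ell(\ell+1)f/r^2,\qquad \ell=1,2,\dots \label{em}
\end{equation}
A Dirac multipole of angular momentum $k-\frac12$, $k=1,2,\dots$, has
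radial part $\psi=(\psi_+,\psi_-)^T$ with \cite{bw}
\begin{equation}
\partial_t\psi_+=(\partial_x+W)\psi_-,\qquad
\partial_t\psi_-=(\partial_x-W)\psi_+,\qquad W=k\sqrt f/r. \label{dirac}
\end{equation}
The opposite sign of $k$ interchanges the components. Each component
satisfies a wave equation with potential $V_\pm=W^2\pm\partial_xW$.
Throughout, the data at $t=0$ are smooth and compactly supported in $x$.

We shall need the static solutions. Those of Eq.~(\ref{dirac}) are
$(R^k,0)^T$ and $(0,R^{-k})^T$, where $R$ is the isotropic radius:
\begin{equation}
\frac{dR}{R}=\frac{dr}{r\sqrt f},\qquad
\lim_{r\to\infty}\frac Rr=1,\qquad R_+=R(r_+).
\end{equation}
For $\alpha<M^2$ we have $R_+>0$. For $\alpha=M^2$ we have $R_+=0$ and
$R\simeq\Lambda[(r-M)/3M^2]^{\sqrt3}$ near the horizon, which defines a
constant $\Lambda>0$.

For Eq.~(\ref{em}), let $\phi_\infty=r^{-\ell}(1+O(1/r))$ be the static
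Frobenius solution at infinity. Let $\phi_H$ be the static solution that
is bounded at the horizon and positive near it. Since $V>0$, it is convex
and increasing in $x$. Hence it is independent of $\phi_\infty$, and we
normalize it by $\phi_H/r^{\ell+1}\to1$ at infinity.

\medskip\noindent\textit{Normal form.}
Take the time dependence $e^{st}$, with $s=-i\omega$, and consider
\begin{equation}
\frac{dY}{d\rho}=
\begin{pmatrix}\kappa/\rho& s\,n\\ s\,n&-\kappa/\rho\end{pmatrix}Y,
\qquad n=\frac{dX}{d\rho}=1+\frac{2\mu}{\rho}+O(\rho^{-2}), \label{nf}
\end{equation}
where $\kappa\ge1$, and $n$ is holomorphic at $\rho=\infty$ and real for
real $\rho$. In the variable $X$ this is Eq.~(\ref{dirac}) with $W$
replaced by $w=\kappa\,d\ln\rho/dX$. In particular
\[
\partial_XY_-=sY_+-wY_-,\qquad
\partial_X^2Y_-=(s^2+\rho^{\kappa}\partial_X^2\rho^{-\kappa})Y_- .
\]

Near infinity both fields take this form with $X=x$. For the Dirac field
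put $\rho=R$, $\kappa=k$, $Y=\psi$. For the electromagnetic field put
$\rho=\phi_\infty^{-1/\ell}$, $\kappa=\ell$, $Y_-=\Psi$. In both cases
$\rho=r+{\rm const}+O(1/r)$ is a convergent Laurent series, and
$n=(f\,d\rho/dr)^{-1}$ has $\mu=M$.

Near the extremal horizon they take this form with $X=-x$. There $R^k$ and
$\phi_H$ are equal to $(r-M)^{\kappa_H}$ times a nonvanishing analytic
function, with $\kappa_H=\sqrt3k$ and
$\kappa_H(\kappa_H+1)=3\ell(\ell+1)$ respectively. Let $\rho$ be the
$(-1/\kappa_H)$th power of $R^k$ or $\phi_H$, scaled so that
$\rho\simeq3M^2/(r-M)$. Then Eq.~(\ref{nf}) holds with $\kappa=\kappa_H$,
and with $Y=(-\psi_-,\psi_+)^T$ or $Y_-=\Psi$. We define
\begin{equation}
\lambda=\begin{cases}
2\kappa_H+1=\sqrt{1+12\ell(\ell+1)}&\text{(electromagnetic)},\\
2\kappa_H=2\sqrt3\,k&\text{(Dirac)}.\end{cases} \label{lambda}
\end{equation}
The electromagnetic $\lambda$ is at least $2\ell+3$. It is either an odd
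integer (for $\ell=1,5,20,\dots$) or irrational. So in all our
applications $\kappa$ is an integer or irrational.

\medskip\noindent\textit{The outgoing solution.}
For $s\ne0$, infinity is an irregular singular point of Eq.~(\ref{nf})
with distinct leading eigenvalues $\pm s$. By the standard theory
\cite{wasow} there is a unique solution with $e^{sX}Y\to(-1,1)^T$ as
$\rho\to\infty$ in closed subsectors of $|\arg s+\arg\rho|<\pi/2$. It is
holomorphic in $s$ on the Riemann surface of $L=\ln s$. From now on $Y$
denotes this solution. Fix $C$ and $\rho_0$ so that $n$ is holomorphic and
$|n-1|\le C/|\rho|\le1/10$ for $|\rho|\ge\rho_0$. Put
\[
g=Y_+/Y_-,\qquad g_0(s)=g(\rho_0,s),\qquad q(s)=Y_-(\rho_0,s).
\]

In terms of $\zeta=(1+g)/(1-g)$ the system is solved by
\begin{equation}
\begin{split}
\zeta(\rho)&=\kappa\int_\rho^\infty e^{-2s[X(\rho')-X(\rho)]}
\,[1-\zeta(\rho')^2]\frac{d\rho'}{\rho'},\\
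Y_--Y_+&=2e^{-sX}\exp\Big(\kappa\int_\rho^\infty
\zeta\,\frac{d\rho'}{\rho'}\Big).
\end{split}\label{zeta}
\end{equation}
We integrate along a half-line on which $|\rho'|$ increases and
$|\arg(s\,d\rho')|\le\pi/3$. For large $|s\rho|$ the first equation is a
contraction on $|\zeta|\le\frac12$, and $\zeta=O(1/|s\rho|)$. The
resulting solution has the asymptotics of $Y$ on the half-line, where the
decaying solution is unique, so it is $Y$. The direction
$\arg d\rho'=-\frac12\arg s$ gives
\begin{equation}
e^{sX}Y=(-1,1)^T+O(1/|s\rho|)\qquad
(\rho\ge\rho_0,\ |\arg s|\le2\pi/3,\ |s\rho|\text{ large}). \label{high}
\end{equation}
If instead $z=s\rho>0$ is fixed and $s\to0$, then $n\to1$ and $sX\to z$,
so that
\begin{equation}
Y(z/s,s)\to Y^\flat(z)=\sqrt{2z/\pi}\,
\big(-K_{\kappa-1/2}(z),\,K_{\kappa+1/2}(z)\big)^T. \label{flat}
\end{equation}
For large $z$ this follows from Eq.~(\ref{zeta}) by dominated convergence,
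and for all $z>0$ it then follows from the differential equation. Here and
below, limits $s\to0$ are uniform for bounded $\arg s$.

\begin{lemma}\label{lem}
If $|s|<\kappa/C$, then $|g|<1$ on the ray $\arg\rho=-\arg s$,
$|\rho|\ge\rho_0$. Moreover $g_0(s)\to0$ as $s\to0$.
\end{lemma}

\pf With $\tau=|\rho|$, Eq.~(\ref{nf}) gives on the ray
\[
\frac{d}{d\tau}\big(|Y_-|^2-|Y_+|^2\big)
=-\frac{2\kappa}{\tau}|Y|^2
-4|s|\,{\rm Im}\,n\;{\rm Im}(Y_+\overline{Y_-})
\le-\frac{2(\kappa-C|s|)}{\tau}|Y|^2 .
\]
Since $Y\to0$ at infinity, $|Y_-|>|Y_+|$. Now fix $\tau$ and transport $Y$
from the point of modulus $\tau$ on the ray to $\rho_0$. As $s\to0$ the
transport matrix approaches the diagonal one given by $\rho^{\pm\kappa}$.
Hence $\limsup|g_0|\le(\rho_0/\tau)^{2\kappa}$, and $\tau$ is arbitrary.
\eop

Let $\A$ be the class of functions $H(s,s^2L)$, and $\A_\lambda$ the class
of functions $H(s,s^2L,s^\lambda)$, where $H$ is holomorphic near the
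origin. Their elements are given by convergent series. The following
result is the key step.

\begin{proposition}\label{p1}
There are functions $h,a,b,c,\gamma$ of $s$, holomorphic at $s=0$, with
$h,c=O(s)$ and $a,\gamma-\kappa=O(s^2)$, such that the following hold for
small $s$.

(a) If $\kappa$ is an integer, then
\begin{equation}
g_0=h+\frac{bS}{1-aS},\qquad S=\frac{\tanh\delta L}{\delta},\qquad
\delta^2=a^2+bc, \label{ga}
\end{equation}
where
\begin{equation}
b=\rho_0^{2\kappa}Bs^{2\kappa+1}+O(s^{2\kappa+2}),\qquad
B=\frac{4(-1)^\kappa\mu}{[(2\kappa-1)!!]^2}. \label{B}
\end{equation}
In particular $\delta^2=O(s^4)$ and $g_0-h\in s^{2\kappa+1}L\,\A$.

(b) If $\kappa$ is irrational, then
\begin{equation}
g_0=\frac{h+bs^{2\gamma}}{1+cbs^{2\gamma}},\qquad
b(0)=\rho_0^{2\kappa}\beta,\qquad
\beta=-\frac{\Gamma(\frac12-\kappa)}{4^\kappa\,\Gamma(\frac12+\kappa)}.
\label{gb}
\end{equation}
In particular $g_0-h\in s^{2\kappa}\A_{2\kappa+1}$.

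(c) We have
\begin{equation}
\frac1q=C_\kappa(s\rho_0)^\kappa e^{-2\mu sL}\,\Theta,\qquad
C_\kappa=\frac{\sqrt\pi}{2^\kappa\,\Gamma(\kappa+\frac12)}, \label{q}
\end{equation}
where $\Theta(0)=1$, and $\Theta\in\A$ in case (a),
$\Theta\in\A_{2\kappa+1}$ in case (b).
\end{proposition}

\pf \textit{Step 1: monodromy.} Let $U(s)$ transport solutions once
counterclockwise around $|\rho|=\rho_0$. It is entire in $s$ and has
determinant one. With $\sigma_3={\rm diag}(1,-1)$,
\[
U(0)={\rm diag}(e^{2\pi i\kappa},e^{-2\pi i\kappa}),\qquad
U(-s)=\sigma_3U(s)\sigma_3 .
\]
The coefficients of Eq.~(\ref{nf}) are single valued, and $X$ increases by
$4\pi i\mu$ around the circle. Uniqueness of $Y$ therefore gives
\begin{equation}
Y(\rho_0,se^{2\pi i})=e^{4\pi i\mu s}\,Y(\rho_0e^{2\pi i},s)
=e^{4\pi i\mu s}\,U(s)Y(\rho_0,s). \label{mono}
\end{equation}
Thus $g_0(se^{2\pi i})=U\cdot g_0(s)$, where
$U\cdot p=(U_{11}p+U_{12})/(U_{21}p+U_{22})$.

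In case (a) write $U=e^{2\pi iN}$, with $N$ holomorphic, traceless and
$O(s)$. Its diagonal is even in $s$, so $N_{11}=O(s^2)$. The function
$h=e^{-LN}\cdot g_0$ is single valued, and it tends to zero by
Lemma~\ref{lem}. Hence it is holomorphic at $s=0$. Put
\[
\delta^2=-\det N,\qquad P(p)=N_{12}+2N_{11}p-N_{21}p^2,\qquad
S_\tau=\delta^{-1}\tanh\delta\tau .
\]
Since $e^{\tau N}$ is proportional to $1+S_\tau N$,
\begin{equation}
e^{\tau N}\cdot p-p=\frac{P(p)\,S_\tau}{1-(N_{11}-pN_{21})S_\tau}.
\label{mob}
\end{equation}
Taking $p=h$ and $\tau=L$ gives Eq.~(\ref{ga}), with $a=N_{11}-hN_{21}$,
$b=P(h)$ and $c=N_{21}$.

In case (b) the eigenvalues $e^{\pm2\pi i\gamma}$ of $U$ are distinct, and
$\gamma$ is even because ${\rm tr}\,U$ is even. The eigenvectors $(1,c)^T$
and $(h,1)^T$ are holomorphic, with $c(0)=h(0)=0$. Define $\xi$ by
$g_0=(h+\xi)/(1+c\xi)$. Then $\xi\to0$, and $\xi$ is multiplied by
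$e^{4\pi i\gamma}$ when $s$ goes around the origin. So $\xi=bs^{2\gamma}$,
where $b$ is single valued and has at most a pole at $s=0$.

\textit{Step 2: an approximate solution.} The function
$m=\rho^{-2\kappa}g$ obeys
\begin{equation}
m'=s\,n\,(\rho^{-2\kappa}-\rho^{2\kappa}m^2). \label{ric}
\end{equation}
Let $J$ be the least integer with $2J+1>2\kappa$. Define
$\hat m=\sum_{j=0}^{J-1}s^{2j+1}m_j$ by $m_j'=E_j$ and $m_j(\infty)=0$,
where
\[
E_0=n\rho^{-2\kappa},\qquad
E_j=-n\rho^{2\kappa}\sum_{i+i'=j-1}m_im_{i'}\quad(1\le j\le J).
\]
By induction $E_j$ is $\rho^{2j-2\kappa}$ times a function holomorphic at
infinity. For $j<J$ this exponent is below $-1$, so no logarithm arises in
$m_j$. Write $m_j\simeq\theta_j\rho^{2j+1-2\kappa}$, and let $\hat g$ be
the polynomial $\rho_0^{2\kappa}\hat m(\rho_0,s)$.

The difference $\Delta=m-\hat m$ satisfies
\begin{equation}
\Delta'=-s\,n\rho^{2\kappa}(m+\hat m)\Delta+E,\qquad
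E=s^{2J+1}E_J+O(s^{2J+3}\rho^{2J+2-2\kappa}), \label{Delta}
\end{equation}
for $|s\rho|\le1$. Let $s>0$ and $\rho_0\le\rho\le z/s$, with $0<z\le1$.
The coefficient of $\Delta$ is then $O(s)$ by Lemma~\ref{lem}.
Integration gives
\begin{equation}
\Delta(\rho_0)=e^{O(z)}\Delta(z/s)+O(s^{2\kappa}z^{2J+1-2\kappa}).
\label{gron}
\end{equation}

\textit{Step 3: the coefficient in case (b).} By Eq.~(\ref{flat}),
\[
\lim_{s\to0}s^{-2\kappa}\Delta(z/s)=z^{-2\kappa}
\Big[-\frac{K_{\kappa-1/2}(z)}{K_{\kappa+1/2}(z)}
-\sum_{j<J}\theta_jz^{2j+1}\Big].
\]
In the small-$z$ expansion of the Bessel ratio, the integer powers below
$z^{2\kappa}$ obey the same recursion as the $\theta_j$, and cancel. The
next term is $\beta z^{2\kappa}$. Letting $s\to0$ and then $z\to0$ in
Eq.~(\ref{gron}), we get
\[
g_0=\hat g+\beta(s\rho_0)^{2\kappa}(1+o(1)).
\]
Step 1 gave $g_0=h+bs^{2\kappa}(1+o(1))$. Integer and irrational powers
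cannot cancel, so $b$ is regular and $b(0)=\rho_0^{2\kappa}\beta$.

\textit{Step 4: the coefficient in case (a).} Now $J=\kappa$. Let $B$ be
the coefficient of $1/\rho$ in $E_\kappa$. Apply Eq.~(\ref{Delta}) on the
circle $|\rho|=\rho_0$ to the solution of Eq.~(\ref{ric}) that starts from
$\hat m(\rho_0)$. The result is
\[
U\cdot\hat g-\hat g=2\pi i\rho_0^{2\kappa}Bs^{2\kappa+1}
+O(s^{2\kappa+2}).
\]
By Eq.~(\ref{mob}) with $\tau=2\pi i$, this means
$P(\hat g)=\rho_0^{2\kappa}Bs^{2\kappa+1}+O(s^{2\kappa+2})$.

Equation~(\ref{gron}) with $z=1$ gives $g_0=\hat g+O(s^{2\kappa})$ for
$s>0$. Equation~(\ref{mob}) with $\tau=-L$ then gives
$h=\hat g+O(s^{2\kappa})$. Since $P'=O(s^2)$ between $h$ and $\hat g$, we
have $b=P(\hat g)+O(s^{2\kappa+2})$, as required.

It remains to evaluate $B$. Only the first two Laurent coefficients of $n$
and of the $m_j$ enter, so $B=\mu B_1$ with $B_1$ depending only on
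$\kappa$. We may take $n=1+2\mu/\rho$ and work to first order in $\mu$.
With $z=s\rho$, write $\rho^{2\kappa}\hat m=G_0(z)+\mu sG_1(z)$, where
$G_0$ and $G_1$ are polynomials. The definition of $E$ gives
\begin{equation}
G_1'+\Big(2G_0-\frac{2\kappa}z\Big)G_1
=\frac2z(1-G_0^2)-B_1z^{2\kappa-1}+O(z^{2\kappa+1}). \label{G1}
\end{equation}
The system with $n=1$ has the solution
\[
Z_\pm=\frac{(-1)^\kappa}{(2\kappa-1)!!}\sqrt{\frac{\pi z}2}\,
I_{-\kappa\pm1/2}(z),\qquad Z_-=z^{-\kappa}(1+O(z^2)).
\]
Its Riccati equation has a unique odd power series solution, so
$G_0=Z_+/Z_-+O(z^{2\kappa+1})$. Multiplying Eq.~(\ref{G1}) by $Z_-^2$
gives
\[
(Z_-^2G_1)'=\frac2z(Z_-^2-Z_+^2)-\frac{B_1}z+O(z).
\]
A derivative has no residue, so $B_1$ is twice the constant term of
$Z_-^2-Z_+^2$. By the power series for a product of Bessel functions
\cite{dlmf}, the constant term of $\frac12\pi zI_{-j-1/2}(z)^2$ is
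$(-1)^j$ for $j=0,1,\dots$. This proves Eq.~(\ref{B}).

\textit{Step 5: normalization.} Remove the monodromy from the vector
equation (\ref{mono}) as in Step 1. In cases (a) and (b) respectively,
\[
q=q_1e^{2\mu sL}(1-aS)\cosh\delta L,\qquad
q=q_1e^{2\mu sL}s^{-\gamma}(1+c\xi),
\]
with $q_1$ single valued. The logarithmic derivative of $\rho^\kappa Y_-$
is $sng$. Hence Lemma~\ref{lem} gives
$(s\rho_0)^\kappa q=e^{O(z)}z^\kappa Y_-(z/s,s)$ for
$|s|\rho_0\le z\le1$. Let $s\to0$ and then $z\to0$. By Eq.~(\ref{flat}),
$(s\rho_0)^\kappa q\to1/C_\kappa$. So $s^\kappa q_1$ in case (a), and
$q_1$ in case (b), is holomorphic and nonzero at the origin. This proves
Eq.~(\ref{q}). \eop

\noindent\textit{The Green function.}
We represent a solution by the vector $\psi$ or
$(\partial_x\Psi,\Psi)^T$. Let $\Yu$ be the solution that is outgoing at
infinity and $\Yi$ the one that is ingoing at the horizon. For
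$\alpha=M^2$, $\Yi$ is the outgoing solution of the normal form at the
horizon. For $\alpha<M^2$, $V$ and $W$ and their derivatives decay
exponentially as $x\to-\infty$. Volterra iteration then gives $\Yi$, with
$\psi\propto e^{sx}(1,1)^T$ or $\Psi\propto e^{sx}$ at the horizon,
holomorphic in a half-plane ${\rm Re}\,s>-\epsilon_0$.

The determinant $D=\det(\Yi,\Yu)$ is independent of $x$. Put
\[
K(x,x';s)=\frac1D\begin{cases}\Yi(x)\Yu(x')^T,&x<x',\\
\Yu(x)\Yi(x')^T,&x>x'.\end{cases}
\]
By variation of constants, the Green function is $G=K_{22}$ for
Eq.~(\ref{em}) and $G=-K\sigma_3$ for Eq.~(\ref{dirac}).

The kernel $K$ does not depend on normalizations. Near $s=0$ we require
$Y_-(\rho_0)$ to be independent of $s$ in each normal form. Then $\Yu$ at
$\rho_0$ is $\rho_0^{-k}(g_0,1)^T$ or $\rho_0^{-\ell}(sg_0-w,1)^T$. We fix
the remaining constants so that at $s=0$
\begin{equation}
\begin{aligned}
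&\Psi^{\rm in}=\phi_H,&&\Psi^{\rm up}=\phi_\infty,&&D=2\ell+1;\\
&\psi^{\rm in}=(R^k,R_+^{2k}R^{-k})^T,\quad
&&\psi^{\rm up}=(0,R^{-k})^T,\quad&&D=1 .
\end{aligned}\label{zero}
\end{equation}

\begin{proposition}\label{p2}
Let $\nu=2\ell+2$ for the electromagnetic field and $\nu=2k+1$ for the
Dirac field. For small $s$ and bounded $x,x'$,
\begin{equation}
K=K^{(0)}+s^\nu L\,K^{(1)}+s^\lambda K^{(2)}, \label{K}
\end{equation}
where $K^{(0)}$ is holomorphic, $K^{(1)}\in\A$ and $K^{(2)}\in\A_\lambda$.
The last term is present only if $\alpha=M^2$ and $\lambda$ is irrational.
At $s=0$,
\[
K^{(1)}=B\,D^{-2}\,\Yi(x)\Yi(x')^T,
\]
with $B$ given by Eq.~(\ref{B}) for $\mu=M$ and $\kappa=\ell$ or $k$. For
the extremal Dirac field, $K^{(2)}=-\beta\Lambda^{2k}\Yu(x)\Yu(x')^T$ at
$s=0$, with $\beta$ evaluated at $\kappa=\sqrt3k$.
\end{proposition}

\pf Let $Z$ be any solution, and let $D'$ denote the determinant after one
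of the replacements below. The linear relation between three vectors in
the plane gives
\begin{align*}
\Yu\to\Yu+\varepsilon Z:&\qquad
K\to K+\frac{\varepsilon\det(Z,\Yu)}{DD'}\,\Yi(x)\Yi(x')^T,\\
\Yi\to\Yi+\varepsilon Z:&\qquad
K\to K+\frac{\varepsilon\det(\Yi,Z)}{DD'}\,\Yu(x)\Yu(x')^T .
\end{align*}
Define $K^{(0)}$ by replacing $g_0$ with $h$ in each normal form. It is
holomorphic, because transport over a bounded interval is entire in $s$
and $D(0)\neq0$.

First restore $g_0$ at infinity. Then $\varepsilon\det(Z,\Yu)$ equals
$\rho_0^{-2k}(g_0-h)$ or $s\rho_0^{-2\ell}(g_0-h)$, and
Proposition~\ref{p1}(a) gives the second term of Eq.~(\ref{K}).

If $\alpha=M^2$, next restore $g_0$ at the horizon. For the Dirac field,
$\Yi=R^k(1,-g_0)^T$ at the matching point and $R=\Lambda\rho^{-\sqrt3}$,
so
\[
\varepsilon\det(\Yi,Z)=-\Lambda^{2k}\rho_0^{-2\kappa_H}(g_0-h).
\]
For the electromagnetic field this quantity is a constant times
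$s(g_0-h)$. If $\lambda$ is irrational, Proposition~\ref{p1}(b) gives the
third term. If $\lambda$ is an integer, the change lies in
$s^{\lambda+1}L\,\A$ and $\lambda+1\ge\nu+2$. It can be absorbed in
$K^{(1)}$ without changing the value at $s=0$. \eop

\section{Late-time evolution of fields around KS black hole}
\label{sec3}

Let $\Phi$ stand for $\Psi$ or $\psi$. Choose a smooth function $\chi(t)$
equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Then $\chi\Phi$ solves
the field equation with a source $F$ that is smooth and compactly
supported in $(t,x)$. Its Laplace transform $\hat F$ is entire and
decreases rapidly in vertical strips. For $t>1$,
\begin{equation}
\Phi=\frac1{2\pi i}\int_{{\rm Re}\,s=1}e^{st}\hat\Phi\,ds,\qquad
\hat\Phi(s,x)=\int G(x,x';s)\hat F(s,x')\,dx'. \label{brom}
\end{equation}

To move the contour we check that $\Yi$ and $\Yu$ are independent on and
near the closed right half-plane.
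\begin{itemize}
\item For ${\rm Re}\,s>0$, dependence would give a square-integrable
growing mode. This contradicts conservation of the positive energy of
Eq.~(\ref{em}) or the $L^2$ norm of Eq.~(\ref{dirac}).
\item For imaginary $s\ne0$, the flux
${\rm Im}(\overline\Psi\partial_x\Psi)$ or
${\rm Re}(\psi_+\overline{\psi_-})$ is independent of $x$. It is nonzero
and has opposite signs for the two solutions.
\item For small $s$ with $|\arg s|\le\pi$, $D$ is close to its value in
Eq.~(\ref{zero}).
\item For large $|{\rm Im}\,s|$ with
$-\epsilon_0/2\le{\rm Re}\,s\le1$, the solutions are free waves
$e^{\pm sx}$ up to relative errors $O(1/s)$. This follows from
Eq.~(\ref{high}), the Volterra equation at a simple horizon, and the WKB
estimate on bounded intervals. In particular $K$ is bounded by a power of
$|s|$ there.
\end{itemize}
By compactness there is $\epsilon>0$ such that $\hat\Phi$ has no poles in
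${\rm Re}\,s\ge-\epsilon$, cut along $[-\epsilon,0]$. Therefore, uniformly
for bounded $x$,
\begin{equation}
\Phi(t,x)=\frac1{2\pi i}\int_0^\epsilon e^{-\sigma t}
\big[\hat\Phi(\sigma e^{-i\pi},x)-\hat\Phi(\sigma e^{i\pi},x)\big]d\sigma
+O(e^{-\epsilon t}). \label{cut}
\end{equation}

For small $\epsilon$ the integrand is a convergent series, by
Proposition~\ref{p2}. Watson's lemma turns it into an asymptotic series in
$t$ through the rule
\begin{equation}
s^dL^p\ \longmapsto\ \frac{\partial^p}{\partial d^p}\,
\frac{t^{-d-1}}{\Gamma(-d)}. \label{rule}
\end{equation}
If $d$ is a nonnegative integer, $1/\Gamma(-d)$ vanishes and one logarithm
is lost. Holomorphic terms then contribute nothing, and
$s^dL\mapsto(-1)^{d+1}d!\,t^{-d-1}$. The monomials $s^jL^p$ in $\A$ have
$2p\le j$. We have proved the following.

\begin{theorem}\label{t1}
For every multipole and every $0\le\alpha\le M^2$, the field has the
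asymptotic expansion
\begin{equation}
\Phi(t,x)\sim\sum_{j\ge0}\frac{P_j(\ln t;x)}{t^{\nu+1+j}}
+\sum_{i\ge1}\sum_{j\ge0}\frac{P_{ij}(\ln t;x)}{t^{i\lambda+1+j}},
\qquad t\to\infty, \label{full}
\end{equation}
uniformly for bounded $x$. Here $P_j$ and $P_{ij}$ are polynomials in
$\ln t$ of degree at most $j/2$. The double sum is present only if
$\alpha=M^2$ and the number $\lambda$ of Eq.~(\ref{lambda}) is irrational.
\end{theorem}

\noindent\textit{Electromagnetic field.}
The leading coefficient can be read off from Proposition~\ref{p2}.

\begin{theorem}\label{t2}
Let $Q=\int\phi_H\,\partial_t\Psi(0,x)\,dx$. For $0\le\alpha\le M^2$,
\begin{equation}
\Psi=(-1)^{\ell+1}\frac{4M(2\ell+2)!}{[(2\ell+1)!!]^2}\,
\frac{Q\,\phi_H(r)}{t^{2\ell+3}}+O(t^{-2\ell-4}). \label{emtail}
\end{equation}
This formula may be differentiated once in $x$.
\end{theorem}

\pf Since $\phi_H$ is static, $\int\phi_H\partial_t\Psi\,dx$ is conserved,
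and the time derivative of $\int\phi_H\partial_t(\chi\Psi)\,dx$ is
$\int\phi_HF\,dx$. Hence $\int\phi_H\hat F(0,x)\,dx=Q$. The first
nonholomorphic term of $\hat\Psi$ is therefore
$B(2\ell+1)^{-2}Q\phi_Hs^{2\ell+2}L$. Apply Eq.~(\ref{rule}), and use
$\lambda\ge2\ell+3$ for the remainder. For $\partial_x\Psi$, replace
$K_{22}$ by $K_{12}$. \eop

At $\alpha=0$, with source and observer far from the hole,
Eq.~(\ref{emtail}) reduces to the known amplitude \cite{leaver}. The
absence of logarithms before relative order $t^{-2}$ agrees with
Refs.~\cite{co,ckno}.

\medskip\noindent\textit{Dirac field.}
Equation~(\ref{dirac}) gives
$\partial_t(R^{\pm k}\psi_\pm)=\partial_x(R^{\pm k}\psi_\mp)$. So there
are two conserved quantities,
\[
Q_\pm=\int R^{\pm k}\psi_\pm\,dx .
\]

\begin{theorem}\label{t3}
Let $Q_D=Q_+-R_+^{2k}Q_-$. For $0\le\alpha\le M^2$,
\begin{equation}
\psi=(-1)^{k+1}\frac{4M(2k+1)!}{[(2k-1)!!]^2}\,\frac{Q_D}{t^{2k+2}}
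\begin{pmatrix}R^k\\R_+^{2k}R^{-k}\end{pmatrix}+o(t^{-2k-2}).
\label{dtail}
\end{equation}
For $\alpha=M^2$, the first term of the double sum in Eq.~(\ref{full}) is
\begin{equation}
\frac{2\sqrt\pi\,\Lambda^{2k}}
{\Gamma(-\sqrt3k)\,\Gamma(\sqrt3k+\frac12)}\,
\frac{Q_-}{t^{1+2\sqrt3k}}
\begin{pmatrix}0\\R^{-k}\end{pmatrix}. \label{irr}
\end{equation}
If moreover $k=1$, this term gives $\psi_-$ up to an error $O(t^{-5})$.
\end{theorem}

\pf As before, $\int R^{\pm k}\hat F_\pm(0,x)\,dx=Q_\pm$. Since
$G=-K\sigma_3$, the term $K^{(1)}$ contributes
$-BQ_D\psi^{\rm in}s^{2k+1}L$ at leading order. This gives
Eq.~(\ref{dtail}), because $\lambda>2k+1$. The term $K^{(2)}$ contributes
$-\beta\Lambda^{2k}Q_-\psi^{\rm up}s^{\lambda}$. Equation~(\ref{rule}) and
the duplication formula for $\Gamma(-\lambda)$ give Eq.~(\ref{irr}). At
extremality $R_+=0$, so the lower component of $P_0$ vanishes. For $k=1$
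the next term in the first sum is $O(t^{-5})$, and $1+2\sqrt3<5$. \eop

The exponent in Eq.~(\ref{dtail}) differs from the value $2k+1$ of
Refs.~\cite{vk,churilova}. Those papers evolve the second-order equation
with potential $V_+$ and freely chosen data. The Green function of that
equation is $G_{11}/s$, because the Dirac data $(\psi_+,0)$ correspond to
$\partial_t\psi_+=0$. It has no pole at $s=0$, since $G_{11}$ vanishes
there by Eq.~(\ref{zero}). The argument above then gives the tail
\[
(-1)^k\frac{4M(2k)!}{[(2k-1)!!]^2}\,\frac{R^k}{t^{2k+1}}
\int R^k\,\partial_t\psi_+(0,x)\,dx ,
\]
which has the reported exponent. For a solution of Eq.~(\ref{dirac}),
however, the integrand is $\partial_x(R^k\psi_-)$. The integral vanishes
for compactly supported spinor data. It is nonzero only if $\psi_-$ has a
static part that extends to the horizon or to infinity.

\medskip\noindent\textit{Null infinity and the horizon.}
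Let $u=t-x$ and $v=t+x$. Denote by $\Phi_{\mathcal I}(u)$ the limit of the
field as $x\to\infty$ at fixed $u$, and by $\Phi_{\mathcal H}(v)$ its
limit as $x\to-\infty$ at fixed $v$.

\begin{theorem}\label{t4}
For $0\le\alpha\le M^2$,
\begin{align*}
\Psi_{\mathcal I}&=(-1)^{\ell+1}\frac{2M(\ell+1)!}{(2\ell+1)!!}\,
\frac{Q}{u^{\ell+2}}+O(u^{-\ell-3}\ln u),\\
\psi_{\mathcal I}&=(-1)^{k+1}\frac{2M(k+1)!}{(2k-1)!!}\,
\frac{Q_D}{u^{k+2}}\begin{pmatrix}1\\-1\end{pmatrix}+O(u^{-k-3}\ln u).
\end{align*}
For $\alpha<M^2$, the leading terms on the horizon are those of
Eqs.~(\ref{emtail}) and (\ref{dtail}) with $r=r_+$ and $t$ replaced by
$v$. For $\alpha=M^2$ and every $k$,
\begin{equation}
\psi_{\mathcal H}=\frac{C_{\sqrt3k}\,\Lambda^k}{\Gamma(-\sqrt3k)}\,
\frac{Q_-}{v^{1+\sqrt3k}}\begin{pmatrix}1\\1\end{pmatrix}
+O(v^{-2-\sqrt3k}\ln v). \label{hor}
\end{equation}
\end{theorem}

\pf To the right of the source, $\hat\Phi$ depends on $x$ only through the
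solution $Y/(\rho_0^\kappa q)$. By Eq.~(\ref{high}) we may let
$x\to\infty$ under the integral (\ref{brom}), and then move the contour as
before. The transforms become
\[
\hat\Psi_{\mathcal I}=\frac{1}{\rho_0^\ell qD}
\int\Psi^{\rm in}\hat F\,dx,\qquad
\hat\psi_{\mathcal I}=\frac{(1,-1)^T}{\rho_0^kqD}
\int(\psi^{\rm in})^T\sigma_3\hat F\,dx .
\]
By Eq.~(\ref{q}), each is $C_\kappa s^\kappa e^{-2MsL}$ times an element
of $\A$ or $\A_\lambda$. At $s=0$ that element equals $Q/(2\ell+1)$ or
$Q_D(1,-1)^T$, and $C_\kappa=1/(2\kappa-1)!!$ for integer $\kappa$. The
first nonholomorphic term comes from $-2MsL$, and the others are
$O(s^{\kappa+2}L^2)$. Now apply Eq.~(\ref{rule}).

At a simple horizon, $e^{-sx}\Yi$ has a holomorphic limit, so the proofs
of Theorems~\ref{t2} and \ref{t3} apply unchanged. At the extremal horizon
use Eq.~(\ref{q}) for the normal form there, where
$R^k=\Lambda^k\rho^{-\kappa_H}$. Then $\hat\psi_{\mathcal H}$ is
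$\Lambda^kC_{\kappa_H}s^{\kappa_H}e^{-2\mu sL}(1,1)^T$ times an element of
$\A_\lambda$ that equals $Q_-$ at $s=0$. This gives Eq.~(\ref{hor}). \eop

\noindent\textit{Dependence on $\alpha$.}
Finally we return to the question of Ref.~\cite{vk}, whether the evolution
distinguishes the KS black hole from the Schwarzschild one. Below
extremality the exponents do not, but the leading tail does.

\begin{theorem}\label{t5}
Fix $M$, the multipole and a radius $r>2M$. If $Q\ne0$ and $Q_D\ne0$
respectively, then
\begin{equation}
\lim_{t\to\infty}\frac{\partial_x\Psi}{\Psi}
=\frac{\partial_x\phi_H}{\phi_H},\qquad
\lim_{t\to\infty}\frac{\psi_-}{\psi_+}=\Big(\frac{R_+}{R}\Big)^{2k}.
\label{ratio}
\end{equation}
On $0\le\alpha\le M^2$ the first limit is strictly increasing in $\alpha$,
and the second decreases strictly to zero. Each of them therefore
determines $\alpha$. Moreover
\begin{equation}
R_+=\frac M2\exp\bigg[-\frac32\int_0^1
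\frac{(1-\alpha y^3/M^2)^{-1/2}-1}{y\sqrt{1-y}}\,dy\bigg]
\le\frac M2\,e^{-4\alpha/(5M^2)} . \label{Rplus}
\end{equation}
\end{theorem}

\pf The limits follow from Theorems~\ref{t2} and \ref{t3}. By
Eq.~(\ref{f}), $y=1-f$ is the positive root of $r^2y+\alpha y^2=2Mr$. So
$f$ increases strictly with $\alpha$ at fixed $r$.

The function $p=\partial_x\phi_H/\phi_H$ vanishes at $r_+$, is positive
beyond it, and obeys
\[
\frac{dp}{dr}=\frac{\ell(\ell+1)}{r^2}-\frac{p^2}{f}.
\]
Let $\alpha_1<\alpha_2$. At $r_+(\alpha_1)>r_+(\alpha_2)$ we have
$p_2>0=p_1$. At a first zero of $p_2-p_1$ its derivative would be
$p_1^2(1/f_1-1/f_2)>0$, which is impossible. Hence $p_2>p_1$.

For the Dirac field put $\eta=(1-\alpha y^3/M^2)^{1/2}$. Outside the
horizon $r=M(1+\eta)/y$, so that $d\ln r/dy=-(3/\eta-1)/(2y)$. Thus
\[
\ln\frac R{R_+}=\int_{1-f(r)}^1\frac{3/\eta-1}{2y\sqrt{1-y}}\,dy .
\]
As $\alpha$ grows, the positive integrand and the range of integration
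both grow. The integral diverges at $\alpha=M^2$. With $\eta$ replaced by
$1$ it equals $\ln[(1+\sqrt f)/(1-\sqrt f)]$, which is $\ln(2r/M)+o(1)$ at
large $r$. Letting $r\to\infty$ gives the equality in Eq.~(\ref{Rplus}).
The bound follows from $1/\eta-1\ge\alpha y^3/(2M^2)$ and
$\int_0^1y^2(1-y)^{-1/2}dy=16/15$. \eop

The effect is large. Take $k=2$ and $\alpha=0.8M^2$, an example used in
Ref.~\cite{vk}. Far from the hole, the Dirac ratio is smaller than its
Schwarzschild value by a factor of at least $e^{2.56}>12$.

The static solution in Eq.~(\ref{dtail}) is the one that defines the
fermionic Love number. Pang, Tian and Zhang \cite{ptz} have given that
number in closed form for static spherical black holes and shown that it
vanishes exactly at extremality. Equation~(\ref{ratio}) shows that this
static response can be read from the free decay of a generic perturbation.

\section{Summary}
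\label{sec4}

We have established the complete late-time expansion of electromagnetic
and massless Dirac multipoles at finite radius around the KS black hole,
including the extremal one. The leading terms are $t^{-2\ell-3}$ and
$t^{-2k-2}$. Their amplitudes are conserved integrals of the data times
explicit constants, and their radial profiles determine the HL parameter.
At $\alpha=M^2$ a second series with irrational exponents appears. It
dominates one component of the lowest Dirac mode at finite radius, and an
irrational exponent governs every Dirac mode on the horizon.

For a nondegenerate horizon, the proofs of Theorems~\ref{t1}--\ref{t4} use
only two properties of $f$. It is smooth and positive outside a simple
zero, and it is holomorphic in $1/r$ with $f=1-2M/r+O(r^{-2})$. These
theorems therefore hold for every black hole of that kind, for example the
subextremal Reissner-Nordstr\"om, Bardeen and Hayward black holes.

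The results concern single multipoles with compactly supported data. The
error terms are not claimed to be uniform in the multipole number or in
the limit $\alpha\to M^2$. We have not addressed the dependence of the
quasinormal frequencies on $\alpha$, which was studied numerically in
Ref.~\cite{vk}.

\begin{thebibliography}{99}
\bibitem{horava} P. Ho\v{r}ava, {\it Phys. Rev. D} {\bf79}, 084008 (2009).
\bibitem{ks} A. Kehagias and K. Sfetsos, {\it Phys. Lett. B} {\bf678}, 123
(2009).
\bibitem{glavan} D. Glavan and C. Lin, {\it Phys. Rev. Lett.} {\bf124},
081301 (2020).
\bibitem{price} R. H. Price, {\it Phys. Rev. D} {\bf5}, 2419 and 2439
(1972).
\bibitem{leaver} E. W. Leaver, {\it Phys. Rev. D} {\bf34}, 384 (1986).
\bibitem{ching} E. S. C. Ching, P. T. Leung, W. M. Suen and K. Young,
{\it Phys. Rev. D} {\bf52}, 2118 (1995).
\bibitem{rosato} R. F. Rosato and P. Pani, arXiv:2505.08877.
\bibitem{hintz} P. Hintz, {\it Commun. Math. Phys.} {\bf389}, 491 (2022).
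\bibitem{aag} Y. Angelopoulos, S. Aretakis and D. Gajic, arXiv:2102.11888.
\bibitem{mz1} S. Ma and L. Zhang, arXiv:2104.13809.
\bibitem{mz2} S. Ma and L. Zhang, arXiv:2008.11429.
\bibitem{co} M. Casals and A. Ottewill, {\it Phys. Rev. D} {\bf92}, 124055
(2015).
\bibitem{ckno} M. Casals, C. Kavanagh, J. Neef and A. Ottewill,
arXiv:2607.12151.
\bibitem{mst} S. Mano, H. Suzuki and E. Takasugi, {\it Prog. Theor. Phys.}
{\bf95}, 1079 (1996).
\bibitem{sussman} E. Sussman, arXiv:2411.04220.
\bibitem{gz} S. E. Gralla and P. Zimmerman, arXiv:1804.04753.
\bibitem{gajic} D. Gajic, arXiv:2603.28861.
\bibitem{vk} N. Varghese and V. C. Kuriakose, arXiv:1010.0549.
\bibitem{churilova} M. S. Churilova, arXiv:2004.00513.
\bibitem{castro} A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez,
{\it Class. Quantum Grav.} {\bf30}, 165005 (2013).
\bibitem{bw} D. R. Brill and J. A. Wheeler, {\it Rev. Mod. Phys.} {\bf29},
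465 (1957).
\bibitem{wasow} W. Wasow, {\it Asymptotic Expansions for Ordinary
Differential Equations} (Interscience, New York, 1965); Y. Sibuya,
{\it Linear Differential Equations in the Complex Domain: Problems of
Analytic Continuation} (AMS, Providence, 1990).
\bibitem{dlmf} {\it NIST Digital Library of Mathematical Functions},
Eq.~10.31.3.
\bibitem{ptz} X. Pang, Y. Tian and H. Zhang, arXiv:2608.15479.
\end{thebibliography}

\end{document}
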